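\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemm}[thm]{Lemma}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\hS}{\widehat{\mathcal{S}}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\bch}{\mathrm{bch}}
\newcommand{\br}[1]{\langle #1 \rangle}

\begin{document}

\title[A short proof of Tsuji's basis theorem]
{A short proof of Tsuji's basis theorem for Kauffman bracket skein algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tsuji found a basis of the Kauffman bracket skein algebra of a surface with
boundary modulo the square of its augmentation ideal. We prove this theorem
directly from the skein relations, using two algebra homomorphisms given by the
writhe and by traces of $2\times 2$ matrices. As an application, we shorten the
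proof that the mapping class group of a planar surface embeds in the completed
skein algebra.
\end{abstract}

\maketitle

\section{Introduction}

The Kauffman bracket \cite{Kauffman} reduces the Jones polynomial to two local
relations among link diagrams. The same relations, imposed on diagrams in a
compact connected oriented surface $\Sigma$, define the skein algebra
$\cS=\cS(\Sigma)$. Tsuji \cite{TsujiDehn} completed this algebra with respect to
an augmentation ideal $\m=\ker\epsilon$, and found in the completion a logarithm
of each Dehn twist. The study of products of twists then starts from the quotient
$\cS/\m^2$.

Suppose that $\partial\Sigma\neq\emptyset$, and let $x_1,\dots,x_M$ be any free
basis of $\pi_1(\Sigma)$. The main theorem of \cite{Tsuji}, Theorem 4.1 there,
says that
\begin{equation*}
\mathcal{B}=\{1,\ A+1\}\cup\{\br{x_i,x_j}\mid i\le j\}
\cup\{\br{x_i,x_j,x_k}\mid i<j<k\}
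\end{equation*}
is a $\Q$-basis of $\cS/\m^2$. The brackets are recalled in section
\ref{section_generators}. Our aim is a short proof of this theorem which needs
only Reidemeister moves and $2\times2$ matrices.

The harder half is linear independence. The proof in \cite{Tsuji} first passes to
a planar surface, by the theorem that the powers of $\m$ depend only on the
$3$-manifold $\Sigma\times[0,1]$. It then embeds this manifold in $S^3$ and uses
the compatibility of the resulting pairing with the filtration. Finally it
computes six families of pairings as Laurent polynomials and concludes by
positivity. We replace all these steps by two algebra homomorphisms which vanish
on $\m^2$.
\begin{itemize}
\item The first takes values in $\Q[A]/((A+1)^2)$ and records only the number of
components and the writhe. It detects $1$ and $A+1$. It also shows that the
brackets are well defined, and that identities among them may be checked at
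$A=-1$.
\item The second takes values in $\Q[t]/(t^4)$ and records the traces of the
representation $x_i\mapsto\exp(tX_i)$. It vanishes on $\m^2$ because
$2-\tr g=\det(g-1)$ for $g\in\SL_2$. Its coefficients of $t^2$ and $t^3$ detect
the rest of $\mathcal{B}$.
\end{itemize}
They are constructed in section \ref{section_definitions}. Section
\ref{section_generators} shows that $\mathcal{B}$ spans, and section
\ref{section_basis} that it is independent. These three sections form the whole
proof and use no result of the papers cited.

The ingredients have precedents. Evaluation of skeins by traces is due to Bullock
\cite{Bullock} and Przytycki--Sikora \cite{PS}; we need only its existence, which
we prove. Hatakenaka--Satoh \cite{HS} obtained the analogous basis for the ring
of Fricke characters of a free group. The idea of expanding the traces of
explicit representations in power series appears in their proof. Dually,
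March\'e--Wolff \cite{MW} determined the solutions of the parallelogram identity
on any finitely generated group, constructing the cubic solutions by counting
subwords or by a central extension. These are the closest results known to us.
They concern the specialization $A=-1$, so they do not see the element $A+1$ or
the writhe term in the brackets. Our first homomorphism is, on a disk, the
Kauffman bracket to first order, and it is an elementary relative of March\'e's
twisted self-linking \cite{Marche}. The spanning argument is a condensed form of
Tsuji's \cite[section 3]{Tsuji}; see also \cite[section 2]{MW}.

Section \ref{section_braid} is an application and is not needed for the basis
theorem. There we deduce the embedding theorem \cite[Theorem 6.3]{Tsuji} from the
results of \cite{TsujiDehn}, without the finer filtration, the Goldman Lie
algebra and the skein modules of tangles used in \cite{Tsuji}.

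\tableofcontents

\section{Definitions and two homomorphisms}
\label{section_definitions}

Let $\Sigma$ be a compact connected oriented surface with non-empty boundary. We
write
\begin{equation*}
\pi=\pi_1(\Sigma),\qquad h=A+1,\qquad q=-A=1-h .
\end{equation*}

\subsection{The skein algebra}
Unoriented framed links in $\Sigma\times[0,1]$ are presented by diagrams in
$\Sigma$, up to isotopy, the second and third Reidemeister moves, and
cancellation of two kinks of opposite signs. The \emph{writhe} $w(D)$ of a
diagram is the sum of the signs of those crossings whose two branches lie on the
same component. It does not depend on orientations and is unchanged by the moves.
The number of components is denoted by $|D|$.

The skein algebra $\cS$ is the $\Q[A^{\pm1}]$-module generated by these links,
the empty link included, with the relations
\begin{equation}
\label{eq_skein}
[D]+q[D_+]+q^{-1}[D_-]=0,\qquad [D\sqcup\bigcirc]=-(q^2+q^{-2})[D].
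\end{equation}
Here $D_\pm$ are the two smoothings of a crossing of $D$. If $D$ is oriented and
the crossing has sign $e=\pm1$, then $D_e$ is the smoothing that respects the
orientation. Thus a kink of sign $e$ multiplies $[D]$ by $q^{3e}$. The product is
given by stacking, under which $w(D)$ and $|D|$ are additive. The augmentation
$\epsilon:\cS\to\Q$ sends $A$ to $-1$ and $[D]$ to $(-2)^{|D|}$. It is the case
$\rho=1$ of Lemma \ref{lemm_trace}. We put $\m=\ker\epsilon$.

Both lemmas below rest on one observation. Outside a small disk around the
crossing, $D$, $D_+$ and $D_-$ consist of the same closed components and the same
two arcs $a$, $b$. Inside the disk they join the four endpoints in the three
possible ways. Orient the arcs, and view them as loops by contracting the disk.
Then:
\begin{itemize}
\item[$(*)$] In one of the three diagrams the arcs close up into two components
$a$ and $b$. In the other two they form a single component, which is $ab$ in one
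and $ab^{-1}$ in the other.
\end{itemize}

\subsection{The homomorphisms $\tau_\rho$ and $\phi$}

\begin{lemm}
\label{lemm_trace}
Let $R$ be a commutative $\Q$-algebra and $\rho:\pi\to\SL_2(R)$ a representation.
There is a $\Q$-algebra homomorphism $\tau_\rho:\cS\to R$ such that
\begin{equation*}
\tau_\rho(A)=-1,\qquad \tau_\rho[D]=\prod_{K}\bigl(-\tr\rho(K)\bigr),
\end{equation*}
where $K$ runs over the components of $D$.
\end{lemm}

\begin{proof}
The trace on $\SL_2$ is invariant under conjugation and inversion, so the formula
defines a link invariant. It is multiplicative and equals $-2$ on the trivial
knot. By $(*)$, the left side of the first relation in \eqref{eq_skein} goes to a
multiple of $\tr\rho(a)\tr\rho(b)-\tr\rho(ab)-\tr\rho(ab^{-1})$. This vanishes,
since $g+g^{-1}=(\tr g)1$ for $g\in\SL_2(R)$.
\end{proof}

\begin{lemm}
\label{lemm_writhe}
There is a $\Q[A^{\pm1}]$-algebra homomorphism $\phi:\cS\to\Q[h]/(h^2)$ such that
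\begin{equation*}
\phi[D]=(-2)^{|D|}q^{3w(D)} .
\end{equation*}
It vanishes on $\m^2$.
\end{lemm}

\begin{proof}
The formula defines a multiplicative invariant of framed links. In the target
$q^n=1-nh$, and so
\begin{equation}
\label{eq_q}
q^n-2+q^{-n}=0\qquad(n\in\Z).
\end{equation}
The case $n=2$ gives the second relation in \eqref{eq_skein}. For the first, let
$\ell$ be the sum of the signs of the crossings between the arcs $a$ and $b$.
They contribute $0$, $\ell$ and $-\ell$ to the writhes of the three diagrams, in
the order of $(*)$. All other crossings outside the disk contribute the same
amount $w_0$ to each.

Suppose that two different components of $D$ meet at the crossing. Orient the
arcs so that $D_+$ contains $ab$. The writhes of $D,D_+,D_-$ are
$w_0,\ w_0+\ell,\ w_0-\ell$, so the left side of the relation goes to a multiple
of
\begin{equation*}
-2+q^{3\ell+1}+q^{-3\ell-1}.
\end{equation*}
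Otherwise a component crosses itself there, with sign $e$. Orient the arcs along
that component. Then $D$ contains $ab$, and $D_e$ separates $a$ from $b$. The
writhes of $D,D_e,D_{-e}$ are $w_0+\ell+e,\ w_0,\ w_0-\ell$, and we obtain a
multiple of
\begin{equation*}
q^{3\ell+3e}-2q^e+q^{-3\ell-e}=q^e\,(q^{3\ell+2e}-2+q^{-3\ell-2e}).
\end{equation*}
Both expressions vanish by \eqref{eq_q}. Finally $\phi\equiv\epsilon \pmod h$, so
$\phi(\m)\subset(h)$ and $\phi(\m^2)=0$.
\end{proof}

\section{Generators of $\cS/\m^2$}
\label{section_generators}

For $x\in\pi$, choose a knot diagram $K$ freely homotopic to $x$. Following
\cite{Tsuji}, put
\begin{equation*}
\br{x}=[K]+2-3w(K)(A-A^{-1})\in\m/\m^2 .
\end{equation*}
Since $\phi[K]=-2+6w(K)h$ and $\phi(A-A^{-1})=2h$, every choice of $K$ gives
\begin{equation}
\label{eq_phi}
\phi\br{x}=0 .
\end{equation}

\begin{lemm}
\label{lemm_bracket}
The element $\br{x}$ does not depend on $K$. For $x,y\in\pi$ we have
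\begin{gather}
\br{1}=0,\qquad \br{x^{-1}}=\br{x},\qquad \br{xy}=\br{yx},\label{eq_sym}\\
\br{xy}+\br{xy^{-1}}=2\br{x}+2\br{y}.\label{eq_par}
\end{gather}
The elements $1$, $h$ and $\br{x}$, $x\in\pi$, span $\cS/\m^2$ over $\Q$.
\end{lemm}

\begin{proof}
As $h\m\subset\m^2$, the ideal generated by $h$ in $\cS/\m^2$ is the line $\Q h$,
on which $\phi$ is injective. By \eqref{eq_phi}, it therefore suffices to prove
every assertion modulo $h$.

In $\cS/h\cS$ we have $q=1$, so crossing changes and kinks have no effect. Hence
a link is the product of its components, and a knot depends only on its
unoriented free homotopy class. Write $[x]$ for the knot in the class of $x$.
Then $\br{x}$ reduces to $[x]+2$, and $[1]=-2$. This gives the independence of
$K$ and \eqref{eq_sym}. Drawing $x$ and $y$ so that they cross at the base point,
we get $[x][y]=-[xy]-[xy^{-1}]$ from \eqref{eq_skein}. Thus the $[x]$ span
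$\cS/h\cS$, which gives the last assertion. Moreover
\begin{equation*}
([x]+2)([y]+2)=2([x]+2)+2([y]+2)-([xy]+2)-([xy^{-1}]+2).
\end{equation*}
The left side lies in the image of $\m^2$, and \eqref{eq_par} follows.
\end{proof}

Extend $\br{\cdot}$ linearly to the group ring $\Q\pi$, and put
\begin{equation*}
\br{x,y}=\br{(x-1)(y-1)},\qquad \br{x,y,z}=\br{(x-1)(y-1)(z-1)} .
\end{equation*}
Let $J\subset\Q\pi$ be the augmentation ideal, spanned by the elements $x-1$.

\begin{lemm}
\label{lemm_span}
The form $\br{u_1u_2u_3}$ is alternating in $u_1,u_2,u_3\in J$, and $\br{J^4}=0$.
The family $\mathcal{B}$ spans $\cS/\m^2$.
\end{lemm}

\begin{proof}
Let $u\mapsto\bar u$ be the linear extension of $x\mapsto x^{-1}$. By
\eqref{eq_sym}, $\br{\bar u}=\br{u}$, and the bracket of a product is invariant
under cyclic permutations of the factors. For $u=x-1$ and $v=y-1$, equation
\eqref{eq_par} reads $\br{u\bar v}=-\br{uv}$. By linearity this holds for all
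$u,v\in J$. So, in the bracket of a product of two or more elements of $J$,
putting a bar on one factor changes the sign. Hence
\begin{equation*}
\br{u_1u_2u_3}=\br{\bar u_3\bar u_2\bar u_1}=-\br{u_3u_2u_1},
\end{equation*}
and this cyclically invariant form is alternating. Exchanging two adjacent
factors of $\br{u_1u_2u_3u_4}$ also changes the sign, because the other two are
cyclically adjacent and can be treated as one factor. Three such exchanges make a
cyclic permutation, so $\br{u_1u_2u_3u_4}=0$.

Put $z_i=x_i-1$. Since $x_i^{-1}\equiv1-z_i+z_i^2-z_i^3 \pmod{J^4}$, the
monomials of degree at most $3$ in the $z_i$ span $\Q\pi/J^4$. Now $\br{1}=0$,
and \eqref{eq_par} with $x=y=x_i$ gives $\br{z_i}=\frac12\br{z_i^2}$. Also
$\br{z_iz_j}$ is symmetric and $\br{z_iz_jz_k}$ is alternating. Thus every
$\br{x}$ is in the span of $\mathcal{B}$, and Lemma \ref{lemm_bracket} applies.
\end{proof}

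\section{The basis theorem}
\label{section_basis}

\begin{thm}[{\cite[Theorem 4.1]{Tsuji}}]
\label{thm_basis}
For every compact connected oriented surface $\Sigma$ with non-empty boundary and
every free basis $x_1,\dots,x_M$ of $\pi_1(\Sigma)$, the family
\begin{equation*}
\mathcal{B}=\{1,\ A+1\}\cup\{\br{x_i,x_j}\mid i\le j\}
\cup\{\br{x_i,x_j,x_k}\mid i<j<k\}
\end{equation*}
is a basis of the $\Q$-vector space $\cS(\Sigma)/(\ker\epsilon)^2$.
\end{thm}

\begin{proof}
By Lemma \ref{lemm_span}, only independence remains. Suppose that
\begin{equation}
\label{eq_relation}
\alpha+\beta h+\sum_{i\le j}\alpha_{ij}\br{x_i,x_j}
+\sum_{i<j<k}\alpha_{ijk}\br{x_i,x_j,x_k}=0
\end{equation}
with rational coefficients. Applying $\phi$ and using \eqref{eq_phi}, we get
$\alpha=\beta=0$.

Let $X_1,\dots,X_M$ be any traceless rational $2\times2$ matrices. As $\pi$ is
free, $\rho(x_i)=\exp(tX_i)$ defines a representation in $\SL_2(\Q[t]/(t^4))$.
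For each $x\in\pi$ the entries of $\rho(x)-1$ are divisible by $t$, so
\begin{equation*}
2-\tr\rho(x)=\det(\rho(x)-1)\in(t^2).
\end{equation*}
Hence $\tau_\rho\equiv\epsilon\pmod{t^2}$. It follows that
$\tau_\rho(\m)\subset(t^2)$ and $\tau_\rho(\m^2)=0$, so $\tau_\rho$ can be
applied to \eqref{eq_relation}. From $\tau_\rho\br{x}=2-\tr\rho(x)$ we get
$\tau_\rho\br{u}=-\tr\rho(u)$ for $u\in J$. In particular
\begin{equation*}
\tau_\rho\br{x_i,x_j}\equiv-t^2\tr(X_iX_j)\pmod{t^3},\qquad
\tau_\rho\br{x_i,x_j,x_k}=-t^3\tr(X_iX_jX_k).
\end{equation*}
Put
\begin{equation*}
H=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad
E=\begin{pmatrix}0&1\\0&0\end{pmatrix},\qquad
F=\begin{pmatrix}0&0\\1&0\end{pmatrix}.
\end{equation*}
First take $X_i=s_iH$ with arbitrary $s_i\in\Q$. The coefficient of $t^2$ gives
$\sum_{i\le j}\alpha_{ij}s_is_j=0$, so all $\alpha_{ij}$ vanish. Next fix
$i<j<k$, and take $(X_i,X_j,X_k)=(H,E,F)$ with the other matrices zero. Since
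$\tr(HEF)=1$, the coefficient of $t^3$ gives $\alpha_{ijk}=0$.
\end{proof}

\section{An application to framed pure braids}
\label{section_braid}

Now let $\Sigma$ be a disk with $M$ holes and $x_1,\dots,x_M$ the standard loops
around them. Let $c_i$ and $c_{ij}$ $(i<j)$ be the simple closed curves
representing $x_i$ and $x_ix_j$. Write $\mathcal{M}(\Sigma)$ for the mapping
class group relative to the boundary, $t_c$ for the Dehn twist along $c$, and
$\hS=\varprojlim\cS/\m^n$. For a simple closed curve $c$, put
\begin{equation*}
L(c)=\frac{-A+A^{-1}}{4\log(-A)}
\Bigl(\operatorname{arccosh}\bigl(-\tfrac{[c]}{2}\bigr)\Bigr)^2
-(-A+A^{-1})\log(-A)\in\hS .
\end{equation*}
This is a power series in $h$ and $[c]+2$ whose image in $\cS/\m^2$ is
$-\frac12([c]+2)$. We quote the following facts.
\begin{itemize}
\item[(a)] The formula $\sigma(x)(y)=[x,y]=(xy-yx)/(-A+A^{-1})$ defines a Lie
bracket on $\cS$, and each $\sigma(x)$ is a derivation of $\cS$ with image in
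$\m$ \cite[section 3.2, Lemma 3.11]{TsujiDehn}. In particular each $\m^n$ is a
Lie ideal.
\item[(b)] On $\hS$ we have $\log t_c=\sigma(L(c))$ and $t_c=\exp\sigma(L(c))$
\cite[Theorem 4.1]{TsujiDehn}.
\item[(c)] Non-isotopic simple closed curves have different images in $\hS$
\cite[Theorems 3.3, 5.5]{TsujiDehn}.
\item[(d)] The group $\mathcal{M}(\Sigma)$ is the product of the pure braid group
and $\Z^M$. It has a presentation with generators $t_{c_i},t_{c_{ij}}$ in which
every relation says that a word commutes with a generator. Its center is
generated by the $t_{c_i}$ and one product containing each $t_{c_{ij}}$ once. A
mapping class commutes with $t_c$ exactly when it fixes $c$ up to isotopy. See
\cite[Lemma 1.8.2]{Birman} and \cite[Chapters 3, 9]{FM}.
\end{itemize}

Put $V=\m/\m^2$ and $W=\br{J^3}\subset V$. By Lemma \ref{lemm_span},
$V=\Q h+\br{J^2}$, and $W$ is spanned by the $\br{x_i,x_j,x_k}$ with $i<j<k$.

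\begin{lemm}
\label{lemm_nilpotent}
For $x\in\cS$ we have $\sigma(x)V\subset W$ and $\sigma(x)W=0$. Each Lie algebra
$\cS/\m^n$ is nilpotent.
\end{lemm}

\begin{proof}
A twist $t_c$ preserves writhes, so it commutes with $\br{\cdot}$. Since $\Sigma$
is planar, it acts trivially on $J/J^2=H_1(\Sigma;\Q)$, hence on each
$J^k/J^{k+1}$, hence on $V/W$ and on $W$. By (b), $\sigma(L(c))$ maps $V$ into
$W$ and kills $W$. Diagrams without crossings span $\cS$ over $\Q[A^{\pm1}]$, so
the central elements $1,h$ and the $L(c)$ span $\cS/\m^2$. This gives the first
assertion.

Thus a composite of two operators $\sigma(x)$ maps $\m$ into $\m^2$. When $k+1$
of them are applied to a product of $k$ elements of $\m$, each term of the
Leibniz expansion has a factor that receives at least two. So they map $\m^k$
into $\m^{k+1}$, and nilpotency follows from this and (a).
\end{proof}

The Baker--Campbell--Hausdorff series $\bch$ is therefore a group law on each
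$\cS/\m^n$ and on $\hS$, and $\exp\sigma$ is an action of $(\hS,\bch)$ on $\hS$.

\begin{thm}[{\cite[Theorem 6.3]{Tsuji}}]
The assignments $t_{c_i}\mapsto L(c_i)$ and $t_{c_{ij}}\mapsto L(c_{ij})$ extend
to an injective homomorphism $\zeta:\mathcal{M}(\Sigma)\to(\hS,\bch)$.
\end{thm}

\begin{proof}
The relations are checked as in \cite{Tsuji}. Define $\zeta$ on words. By (b), a
word $g$ acts on $\hS$ as $\exp\sigma(\zeta(g))$. If $g$ commutes with a
generator $t_c$, then it fixes $c$, and
$\bch(\zeta(g),L(c),-\zeta(g))=g(L(c))=L(c)$. So $\zeta$ is well defined by (d).

Suppose that $\zeta(g)=0$. Then $g$ acts trivially on $\hS$. By (c) it fixes
every simple closed curve, and so it is central. Lie brackets vanish in $V/W$ by
Lemma \ref{lemm_nilpotent}, so $\zeta$ induces a homomorphism to the additive
group $V/W$. The generators go to
\begin{equation*}
-\tfrac12\br{x_i}=-\tfrac14\br{x_i,x_i},\qquad
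-\tfrac12\br{x_ix_j}=-\tfrac12\bigl(\br{x_i,x_j}+\br{x_i}+\br{x_j}\bigr),
\end{equation*}
which are linearly independent in $V/W$ by Theorem \ref{thm_basis}. Hence each
generator has exponent sum zero in any word for $g$. The description of the
center in (d) now gives $g=1$.
\end{proof}

\end{document}
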